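\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fp}{\mathbb F_p}
\newcommand{\fqs}{\mathbb F_{q^2}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The lower part of the spectrum of maximal curves]{The lower part of the spectrum of genera of maximal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\bf Keywords}: Maximal curves, spectrum of genera, Artin--Schreier curves}
\thanks{{\bf Mathematics Subject Classification (2020)}: 11G20}

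\begin{abstract}
For $q$ even, we prove that the spectrum of genera of $\fqs$-maximal curves has asymptotically no multiplicative gaps below $q$. More precisely, for every $\varepsilon>0$ there is a constant $C$, independent of $q$, such that each interval $[x,(1+\varepsilon)x]$ with $C\le x\le q/C$ contains the genus of an $\fqs$-maximal curve. No assumption is made on the subfields of $\fq$ or on the divisors of $q\pm1$. The curves can be chosen so that no Hermitian curve covers them. They belong to a family of fibre products of Artin--Schreier curves which we construct in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^n$. Curves in this paper are projective, non-singular and absolutely irreducible, and affine equations stand for their non-singular models. A curve of genus $g$ over $\fqs$ has at most
$$q^2+1+2gq$$
rational points, and it is $\fqs$-maximal when equality holds. The genera of such curves form the spectrum $M(q^2)$. Describing this set is a central problem of the subject, and it is of interest for Coding Theory because each of its elements gives AG-codes from a curve with the largest possible number of points.

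The top of the spectrum is sparse, and it is now well understood. The largest genus is $q(q-1)/2$, attained only by the Hermitian curve \cite{RS}, and the next two are close to $q^2/4$ and $q^2/6$; see \cite{KT}. Ma and Wang \cite{MW2} recently proved that, for $q\ge125$, every maximal curve of genus greater than $(q^{5/3}-2q+q^{2/3})/2$ is a Galois quotient of the Hermitian curve. When $q$ is a cube, this value is the genus of the GK-curve \cite{GK}.

Much less is known further down. By Serre's theorem \cite[Proposition 6]{L}, subcovers of maximal curves are maximal, and most known genera have been found by computing quotients of the Hermitian curve, of the GK-curve, and of related curves; see for instance \cite{GSX,MW1} and the paper of Giulietti, Quoos and Zini \cite{GQZ}. The resulting formulas depend on the subfields of $\fq$ and on the divisors of numbers such as $q\pm1$. To our knowledge, they do not decide whether, for all large $q$ of a given characteristic, there is a genus within one per cent of a prescribed value such as $q^{1/3}$ or $q^{9/10}$.

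In this paper we answer this question in characteristic two, in the whole range $g=o(q)$. We show that if $q=2^n$, then
\begin{equation}\label{intro1}
2^jm\in M(q^2)\qquad\text{for all integers }\ 1\le m\le \frac n{100},\quad 0\le j\le n-m;
\end{equation}
see Theorem \ref{digits}. It follows that for every real $x$ with $1\le x\le 2^{-200}q$ there is $g\in M(q^2)$ such that
\begin{equation}\label{intro2}
x\le g<x+\max\left\{1,\frac{400\,x}{\log_2(q/x)}\right\};
\end{equation}
see Theorem \ref{dense}. Thus the ratio of consecutive genera tends to $1$ as $g$ and $q/g$ tend to infinity. With larger constants, \eqref{intro2} holds for curves which are not covered by any Hermitian curve, whether the covering is Galois or not; see Theorems \ref{notcovered} and \ref{densenotcovered}. We have not tried to optimize the constants.

Our curves are fibre products of Artin--Schreier curves attached to quadratic forms. Van der Geer and van der Vlugt \cite{GV1,GV2} used such fibre products to obtain a supersingular curve of any given genus in characteristic two, and the idea of reading the degrees of the equations from the binary digits of the genus is theirs. Their theorem does not give maximality over a prescribed field, which requires all linear combinations of the equations to be maximal at once. We obtain this from a criterion which is stable under Hensel lifting; see Section \ref{criterion}. The same criterion allows us to adjoin almost $n$ linear equations, and this is what carries the genus from the size of $\log q$ to the size of $q$; see Theorem \ref{equations}.

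These results do not determine $M(q^2)$ exactly. The construction works for odd $p$ too, but there it reaches only genera with restricted digits in base $p$, and we do not obtain an analogue of \eqref{intro2}. For curves of the kind considered here, the order of magnitude $q$ of the upper end of the range cannot be improved; see Proposition \ref{sharp}.

\section{A criterion for maximality}\label{criterion}

Let $\Tr:\fqs\to\fp$ and $\tr:\fq\to\fp$ be the trace maps, and put $T(x)=x+x^q$, so that $\Tr=\tr\circ T$. Let $\psi$ be a non-trivial additive character of $\fp$. Fix $\kappa\in\fqs^*$ with $T(\kappa)=0$, taking $\kappa=1$ if $p=2$, and fix $\omega\in\fqs$ with $T(\kappa\omega)=1$. Then $\ker T=\kappa\fq$ and $\fqs=\fq\oplus\omega\fq$. Subspaces and dimensions in Sections \ref{criterion}--\ref{spectrum} are over $\fp$.

By a \emph{polynomial of level} $i\ge1$ we mean a polynomial
\begin{equation}\label{level}
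f=bX+\sum_{l=0}^{i}a_lX^{p^l+1}\in\fq[X],\qquad a_i\ne0 .
\end{equation}
We attach to it the function $Q_f(x)=\Tr(\kappa f(x))$ on $\fqs$, which vanishes on $\fq$. A \emph{witness} for $f$ is a subspace $\Lambda\subseteq\fq$ of dimension $i$ such that $Q_f$ vanishes on $\fq+\omega\Lambda$.

\begin{lemma}\label{witness}
Let $f$ be a polynomial of level $i$ with a witness $\Lambda$.
\begin{itemize}
\item[(i)] We have $\sum_{x\in\fqs}\psi(Q_f(x))=p^iq$.
\item[(ii)] If $c\in\fp^*$, and $\beta\in\fq$ satisfies $\tr(\beta\Lambda)=0$, then $\Lambda$ is a witness for $cf+\beta X$.
\item[(iii)] If $\lambda\in\fq^*$, then $\lambda^{-1}\Lambda$ is a witness for $f(\lambda X)$.
\end{itemize}
\end{lemma}

\begin{proof}
The symmetric bilinear form $B(x,y)=Q_f(x+y)-Q_f(x)-Q_f(y)$ is given by
\begin{align*}
B(x,y)&=\sum_{l=0}^i\Tr\big(\kappa a_l(x^{p^l}y+xy^{p^l})\big)\\
&=\Tr\Big(x^{p^i}\sum_{l=0}^i\big((\kappa a_ly)^{p^{i-l}}+(\kappa a_l)^{p^i}y^{p^{i+l}}\big)\Big).
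\end{align*}
The inner sum has degree $p^{2i}$ in $y$, so the radical of $B$ has dimension at most $2i$. Put $W=\fq+\omega\Lambda$. Then $W\subseteq W^\perp$, and
$$\dim W^\perp\le 2n-(n+i)+2i=\dim W .$$
Hence $W^\perp=W$. For $y\in W$ we have $Q_f(x+y)=Q_f(x)+B(x,y)$, so the sum of $\psi\circ Q_f$ over any coset $x+W\neq W$ is zero. The total is therefore $|W|=p^iq$, which is (i).

Part (ii) follows from $\Tr(\kappa\beta(u+\omega v))=\tr(\beta v)$ for $u,v\in\fq$. Part (iii) is clear.
\end{proof}

We now express the existence of a witness by separable equations. Put $\theta_l=T(\kappa\omega^{p^l})$ and $\eta_l=T(\kappa\omega^{p^l+1})$. Here $\theta_0=1$, and $\theta_l\neq0$ because $\omega^{p^l}\notin\fq$. For $f$ as in \eqref{level}, define
\begin{equation}\label{EP}
\begin{aligned}
E_f(V)&=\sum_{l=0}^i\Big((a_lV)^{p^{i-l}}+(\theta_la_l)^{p^i}V^{p^{i+l}}\Big),\\
P_f(V)&=bV+\sum_{l=0}^i\eta_la_lV^{p^l+1}.
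\end{aligned}
\end{equation}
The polynomial $E_f$ is additive of degree $p^{2i}$. Its leading coefficient is $(\theta_ia_i)^{p^i}$, and its coefficient of $V$ is $a_i$.

Given elements $v_1,\dots,v_i$, we call
$$v_r\quad(1\le r\le i),\qquad v_r+v_s\quad(1\le r\le s\le i)$$
their \emph{test vectors}. There are at most $2i^2$ of them.

\begin{lemma}\label{test}
Let $f$ be a polynomial of level $i$, and let $v_1,\dots,v_i\in\fq$ be linearly independent. Their span $\Lambda$ is a witness for $f$ if and only if $E_f(v_r)=0$ for all $r$ and $\tr P_f(v)=0$ for all test vectors $v$.
\end{lemma}

\begin{proof}
For $u,v\in\fq$ we have
$$Q_f(u+\omega v)=B(u,\omega v)+Q_f(\omega v)=\tr\big(u^{p^i}E_f(v)\big)+\tr P_f(v).$$
So $\Lambda$ is a witness precisely when $E_f$ and $\varphi=\tr\circ P_f$ vanish on $\Lambda$. Since $E_f$ is additive, it is enough to check its vanishing on a basis. The form $\varphi(v+v')-\varphi(v)-\varphi(v')$ is bilinear and symmetric. If $\varphi$ vanishes at the test vectors, this form is zero on $\Lambda$. Then $\varphi$ is additive on $\Lambda$ and zero on a basis.
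\end{proof}

\begin{lemma}\label{single}
Let $n\ge2$. For each $1\le i\le n$, some polynomial of level $i$ has a witness.
\end{lemma}

\begin{proof}
For $i=1$ we take $\Lambda=\fp$. Note that $E_f(1)=2a_0^p+a_1+(\theta_1a_1)^p$. If $p=2$, then $\theta_1=1$, and $f=X^3+\eta_1X$ satisfies $E_f(1)=P_f(1)=0$. If $p$ is odd, take $b=0$. The equations
$$E_f(1)=0,\qquad \tr(\eta_0a_0+\eta_1a_1)=0$$
impose $n+1<2n$ linear conditions on $(a_0,a_1)\in\fq\times\fq$. They have a non-zero solution, and the first equation shows that it has $a_1\ne0$. In both cases $\fp$ is a witness, by Lemma \ref{test}.

Now let $f$ have level $i<n$ and witness $\Lambda$, and put $W=\fq+\omega\Lambda$. Choose $\beta\in\fq^*$ with $\tr(\beta\Lambda)=0$, and let
$$A(X)=\beta^{-1}(\kappa^{p-1}X^p-X)\in\fq[X].$$
Since $\kappa\beta A(x)=(\kappa x)^p-\kappa x$, the map $A$ is $p$-to-one from $\fqs$ onto the hyperplane $\Tr(\kappa\beta z)=0$, which contains $W$. Thus the inverse image of $W$ in $\fqs$ has dimension $n+i+1$ and contains $\fq$. It equals $\fq+\omega\Lambda'$ for some $\Lambda'\subseteq\fq$ of dimension $i+1$.

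The polynomial $f(A(X))$ is an $\fq$-linear combination of $X$, $X^p$, and monomials $X^{p^r+p^s}$ with $0\le r-s\le i+1$. Exactly one of these has $r-s=i+1$, namely $X^{p^{i+1}+1}$, and its coefficient is non-zero. Taking $p$-th roots preserves both $\Tr$ and the set $\kappa\fq$. Hence $Q_f\circ A=Q_{f'}$ for a polynomial $f'$ of level $i+1$, and $\Lambda'$ is a witness for $f'$.
\end{proof}

\section{A family of maximal curves}\label{family}

Fix integers $1\le i_1\le i_2\le\dots\le i_w$, and put
\begin{equation}\label{sigmamu}
\sigma=\sum_{k=1}^wp^{k-1}i_k,\qquad \mu=\sum_{k=1}^wp^{k-1}i_k^2 .
\end{equation}
Throughout this section we assume that $n\ge42\mu$. By Lemma \ref{single}, we can choose for each $k$ a polynomial $h_k$ of level $i_k$ with a witness $\Lambda_k$. Linear combinations of the $h_k$ need not have witnesses. The next result repairs this by rescaling the variable.

\begin{proposition}\label{glue}
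There is $\tau\in\fq^*$ such that the polynomials $f_k=h_k(\tau^{w-k}X)$ have the following property. For $1\le k\le w$ and $c_1,\dots,c_{k-1}\in\fp$, the polynomial
\begin{equation}\label{combination}
f_k+c_{k-1}f_{k-1}+\dots+c_1f_1
\end{equation}
has level $i_k$ and has a witness.
\end{proposition}

\begin{proof}
We first solve the problem with $\tau$ replaced by a variable $t$, in the ring $\fq[[t]]$, and then specialize.

For each tuple $c=(c_1,\dots,c_{k-1})$, including the empty one, put $i(c)=i_k$ and
$$F_c=h_k(X)+\sum_{l<k}c_lh_l(t^{k-l}X)\in\fq[t][X].$$
Then $\sum_ci(c)^2=\mu$. In particular, there are at most $\mu$ tuples, and $w,i_w\le\mu$. As the levels are non-decreasing, $F_c$ has the shape \eqref{level} with $i=i(c)$ and coefficients in $\fq[t]$. These coefficients have degree at most
$$(w-1)(p^{i_w}+1)\le p^{\mu-1}p^{\mu+1}=p^{2\mu}.$$
Moreover $F_c\equiv h_k\pmod t$, so the leading coefficient $a_c(t)$ of $F_c$ satisfies $a_c(0)\ne0$. Let $E_c,P_c\in\fq[t][V]$ be obtained from $F_c$ by the formulas \eqref{EP}. Their degrees in $t$ are at most $p^{3\mu}$ and $p^{2\mu}$, respectively.

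\smallskip
\noindent({\bf A}) \emph{Lifting the witnesses.} The derivative of $E_c$ with respect to $V$ is $a_c(t)$, a unit of $\fq[[t]]$. By Hensel's lemma, a basis of $\Lambda_k$ lifts to roots
$$v_{c,1},\dots,v_{c,i(c)}\in\fq[[t]]$$
of $E_c$. If $v$ is one of their test vectors, then the constant term of $P_c(v)$ has trace zero by Lemma \ref{test}. A second application of Hensel's lemma gives $z_{c,v}\in\fq[[t]]$ with
\begin{equation}\label{AS}
z_{c,v}^p-z_{c,v}=P_c(v).
\end{equation}
Let $K\subseteq\fq((t))$ be the function field generated over $\fq$ by $t$ and all the $v_{c,r}$ and $z_{c,v}$. Since $\fq$ is algebraically closed in $\fq((t))$, it is the full constant field of $K$.

\smallskip
\noindent({\bf B}) \emph{The genus of $K$.} For each $c$ we have adjoined $i(c)$ roots of a polynomial of degree $p^{2i(c)}$, and at most $2i(c)^2$ roots of equations \eqref{AS}. Hence
$$\delta=[K:\fq(t)]\le p^{4\mu},$$
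and there are at most $1+3\mu\le4\mu$ generators.

For $y\in K$, let $\deg y$ be the degree of the pole divisor of $y$, with $\deg y=0$ for constants. If $v\in K$ is a non-constant root of $E_c$, then $[\fq(t,v):\fq(v)]\le p^{3\mu}$, so $\deg v\le p^{3\mu}\delta$. This bound applies to all test vectors, as $E_c$ is additive. From \eqref{AS} we get
$$p\deg z_{c,v}=\deg P_c(v)\le p^{2\mu}\delta+(p^\mu+1)p^{3\mu}\delta\le2p^{4\mu}\delta .$$
So each generator has degree at most $p^{8\mu}$. The generators therefore define a birational projective model of $K$ of degree at most
$$4\mu p^{8\mu}\le D,\qquad\text{where } D=p^{10\mu}.$$
A general plane projection shows that the genus of $K$ is at most $D^2/2$.

\smallskip
\noindent({\bf C}) \emph{Specialization.} We have $\sqrt q\ge p^{21\mu}\ge2D^2$. By the Hasse--Weil bound, $K$ has at least $q+1-D^2\sqrt q>q/2>D$ rational places. The poles of $t$, the zeros of $t$, and the zeros of the $a_c(t)$ number at most $\delta(2+\mu p^{2\mu})\le D$. Choose a rational place $\mathfrak p$ different from all of these, and let $\tau=t(\mathfrak p)\in\fq^*$.

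The elements $v_{c,r}$ and $z_{c,v}$ are integral over $\fq[t,a_c(t)^{-1}]$, so they take values in $\fq$ at $\mathfrak p$. For fixed $c$, the values $v_{c,r}(\mathfrak p)$ are linearly independent. Indeed, a non-trivial $\fp$-linear combination $v$ of the $v_{c,r}$ has non-zero constant term, so it is a root of the polynomial $E_c(V)/V$. If $v(\mathfrak p)=0$, this would give $a_c(\tau)=0$.

By \eqref{AS} and Lemma \ref{test}, the values $v_{c,r}(\mathfrak p)$ span a witness for $F_c|_{t=\tau}$, which has level $i_k$. Replacing $X$ by $\tau^{w-k}X$ turns this polynomial into \eqref{combination}, and Lemma \ref{witness}(iii) concludes the proof.
\end{proof}

We recall some standard facts on Artin--Schreier extensions; see \cite[Proposition 3.7.8]{Sti} and \cite{GS}. Let $\cM\subseteq\fqs[X]$ be a finite subspace whose non-zero elements have degree prime to $p$. The equations $y^p-y=F(x)$, with $F\in\cM$, define a curve $\cX_\cM$ over $\fqs$. It is a Galois cover of the $x$-line of degree $|\cM|$, totally ramified at infinity and unramified elsewhere. Its genus $g$ and its number $N$ of rational points satisfy
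\begin{equation}\label{genuspoints}
2g=\sum_{0\ne F\in\cM}(\deg F-1),\qquad
N-1=|\cM|\,|Z_\cM|=\sum_{F\in\cM}\sum_{x\in\fqs}\psi(\Tr F(x)),
\end{equation}
where $Z_\cM=\{x\in\fqs\mid\Tr F(x)=0\text{ for all }F\in\cM\}$.

Take $\tau$ as in Proposition \ref{glue}, and choose a witness for each polynomial \eqref{combination}. For each $k$ there are $p^{k-1}$ such witnesses, of dimension $i_k$. Hence their sum $\Omega\subseteq\fq$ has dimension at most $\sigma$. For any $0\le j\le n-\sigma$ we can therefore choose linearly independent elements
$$\beta_1,\dots,\beta_j\in\fq\qquad\text{with}\qquad\tr(\beta_r\Omega)=0\quad(1\le r\le j).$$
With these choices we obtain our curves.

\begin{theorem}\label{equations}
Let $1\le i_1\le\dots\le i_w$, let $\sigma$ and $\mu$ be given by \eqref{sigmamu}, and suppose that $n\ge42\mu$ and $0\le j\le n-\sigma$. Then
\begin{equation}\label{curve}
\cX:\left\{\begin{array}{ll}
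Y_k^p-Y_k=\kappa\,h_k(\tau^{w-k}X),&\quad k=1,\dots,w,\\[2pt]
Z_r^p-Z_r=\kappa\,\beta_rX,&\quad r=1,\dots,j,
\end{array}\right.
\end{equation}
is an $\fqs$-maximal curve of genus
\begin{equation}\label{genus}
g(\cX)=\frac{p-1}{2}\,p^j\sum_{k=1}^wp^{\,i_k+k-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $L$ be the span of $f_1,\dots,f_w,\beta_1X,\dots,\beta_jX$. By Proposition \ref{glue}, these polynomials are linearly independent. The non-zero elements of $L$ are $p^j-1$ polynomials of degree $1$ and, for each $k$, the $(p-1)p^{k-1+j}$ polynomials in which $f_k$ occurs but $f_{k+1},\dots,f_w$ do not. The latter have level $i_k$. Thus $\cX=\cX_{\kappa L}$, and \eqref{genus} follows from \eqref{genuspoints}.

Every non-zero $f\in L$ satisfies
$$\sum_{x\in\fqs}\psi\big(\Tr(\kappa f(x))\big)=(\deg f-1)\,q .$$
If $\deg f=1$, both sides are zero. Otherwise $f$ has a witness, by Lemma \ref{witness}(ii) and the choice of the $\beta_r$, and Lemma \ref{witness}(i) applies. The term $f=0$ contributes $q^2$ to \eqref{genuspoints}. Hence $N=q^2+1+2g(\cX)q$.
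\end{proof}

\section{The genera}\label{spectrum}

We now choose the levels according to the digits of a prescribed integer.

\begin{theorem}\label{digits}
Let $q=p^n$, and let $m$ be a positive integer whose digits in base $p$ are all $0$ or $1$. If $m\le n/100$ and $0\le j\le n-m$, then there is an $\fqs$-maximal curve of genus
$$\frac{p(p-1)}{2}\,p^jm .$$
In particular, \eqref{intro1} holds for every even $q$.
\end{theorem}

\begin{proof}
Write $m=p^{s_1}+\dots+p^{s_w}$ with $0\le s_1<\dots<s_w$, and put
\begin{equation}\label{levels}
i_k=s_k-k+2 .
\end{equation}
Then $1\le i_1\le\dots\le i_w$ and $\sum_kp^{k-1}p^{i_k-1}=m$. For every integer $i\ge1$ we have $i\le2^{i-1}$ and $i^2\le\frac94\,2^{i-1}$. Hence $\sigma\le m$ and $42\mu\le42\cdot\frac94m<100m\le n$. Theorem \ref{equations} applies, and the sum in \eqref{genus} equals $pm$.
\end{proof}

\begin{theorem}\label{dense}
Let $q$ be even, and let $x\ge1$ be a real number such that $\ell=\log_2(q/x)\ge200$. Then there is an $\fqs$-maximal curve whose genus $g$ satisfies
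$$x\le g<x+\max\left\{1,\frac{400\,x}{\ell}\right\}.$$
\end{theorem}

\begin{proof}
Put $M=\lfloor\ell/100\rfloor$, so that $M\ge2$ and $M\ge\ell/200$. Let $j\ge0$ be the least integer with $x\le2^jM$, and let $m=\lceil x/2^j\rceil$. Then $m\le M\le n/100$, and $g=2^jm$ lies in $[x,x+2^j)$.

If $j>0$, then $2^j<2x/M$, which is at most $x$ and at most $400x/\ell$. In all cases $j\le\log_2x=n-\ell\le n-m$. So $g\in M(q^2)$ by Theorem \ref{digits}.
\end{proof}

\begin{remark}
For a given $m$, Theorem \ref{equations} gives better ranges than Theorem \ref{digits}. Table \ref{examples} lists some cases with $q=2^n$. In each row, all numbers $2^jm$ up to the value in the last column are genera of $\fqs$-maximal curves.
\end{remark}

\begin{table}[htbp]
\caption{Some genera of the form $2^jm$ for $q=2^n$}\label{examples}
\begin{tabular}{|c|c|c|c|c|}
\hline
$m$ & $(i_1,\dots,i_w)$ & $\sigma$ & Range of $n$ & Largest genus\\
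\hline
$5$ & $(1,2)$ & $5$ & $n\ge378$ & $5q/32$\\
$9$ & $(1,3)$ & $7$ & $n\ge798$ & $9q/128$\\
$11$ & $(1,1,2)$ & $11$ & $n\ge798$ & $11q/2048$\\
$13$ & $(1,2,2)$ & $13$ & $n\ge1050$ & $13q/8192$\\
$65$ & $(1,6)$ & $13$ & $n\ge3066$ & $65q/8192$\\
\hline
\end{tabular}
\end{table}

Above $q$, fibre products of this kind behave quite differently.

\begin{proposition}\label{sharp}
Let $\cX_\cM$ be as in \eqref{genuspoints}, and suppose that the largest degree in $\cM$ is $p^i+1$. If $\cX_\cM$ is $\fqs$-maximal of genus $g$, then
$$0<p^i|\cM|-2g\le q .$$
In particular, for $q$ even, $g$ lies in $[2^a-q/2,\,2^a)$ for some integer $a$.
\end{proposition}

\begin{proof}
Let $\cM_1\subsetneq\cM$ be the subspace of polynomials of degree at most $p^i$. By Serre's theorem, $\cX_{\cM_1}$ is maximal. Let $g_1$ be its genus, and put $\rho=|\cM_1|/|\cM|<1$. By \eqref{genuspoints},
$$\Delta=p^i|\cM|-2g=p^i|\cM_1|-2g_1>0 .$$
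Maximality and \eqref{genuspoints} give
$$\frac{|Z_\cM|}{q}=p^i+\frac{q-\Delta}{|\cM|},\qquad\frac{|Z_{\cM_1}|}{q}=p^i+\frac{q-\Delta}{|\cM_1|}.$$
Since $Z_\cM\subseteq Z_{\cM_1}$, we get $(1-\rho)(q-\Delta)\ge0$, that is, $\Delta\le q$.
\end{proof}

\section{Maximal curves not covered by any Hermitian curve}

Let $\KK$ be an algebraic closure of $\fqs$. Hermitian curves are non-singular plane curves, and this is the only property of them that we use. As in \cite{MW1}, we extend functions from the covering curve to the plane and then apply L\"uroth's theorem. The extension is provided by a classical property of pencils of small degree; compare \cite{GR,Laz}. We include a proof valid in all characteristics.

\begin{lemma}\label{pencil}
Let $\cH$ be a non-singular plane curve of degree $d\ge4$ over $\KK$, and let $\varphi\in\KK(\cH)$ be non-constant of degree $r<(d^2-1)/4$. Then $\varphi$ is the restriction of a quotient $A/B$ of forms of the same degree $e<2r/d$.
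\end{lemma}

\begin{proof}
Let $H$ be a line section and $\Pi$ the pole divisor of $\varphi$. For $0\le s<d$, the Riemann--Roch space $\mathcal L(sH)$ is identified with the space of forms of degree $s$, and $(d-3)H$ is canonical. Put $k=\lfloor d/2\rfloor-1$, so that $0\le d-3-k\le k<d/2$.

Suppose first that $\mathcal L((d-3-k)H-\Pi)$ contains a non-zero form $B$. Then $A=B\varphi$ is also a form of degree $d-3-k$.

Otherwise $kH+\Pi$ is non-special, and
$$\dim_\KK\mathcal L(kH+\Pi)=kd+r-\frac{d(d-3)}2 .$$
This equals $r$ for $d$ odd and $r+d/2$ for $d$ even. In both cases it is less than $(k+1)(k+2)$, the dimension of the space of pairs of forms of degree $k$. So $A-B\varphi=0$ for some non-zero pair $(A,B)$, and then $B\neq0$.

After cancelling common factors, we have in either case $\varphi=A/B$ with $A,B$ coprime of degree $e$, where $1\le e<d/2$. By B\'ezout's theorem, the common part of the divisors cut out on $\cH$ by $A$ and $B$ has degree at most $e^2$. Hence $r\ge ed-e^2>ed/2$.
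\end{proof}

\begin{theorem}\label{notcovered}
If $i_1=1$ and $i_w\ge6$, then the curve $\cX$ of Theorem {\rm\ref{equations}} is not covered over $\KK$ by any non-singular plane curve. In particular, this holds for the curve of Theorem {\rm\ref{digits}} when $p\nmid m$ and at least five digits of $m$ in base $p$ are zero.
\end{theorem}

\begin{proof}
Suppose that $\pi:\cH\to\cX$ is a covering, where $\cH$ is a non-singular plane curve of degree $d$. Then $\pi$ is a power of the Frobenius map followed by a separable covering. Frobenius twists of $\cH$ are again non-singular plane curves, so we may assume that $\pi$ is separable.

Let $x,y\in\KK(\cX)$ be the functions given by the coordinates $X,Y_1$ in \eqref{curve}. They satisfy
\begin{equation}\label{bottom}
y^p-y=\kappa f_1(x),\qquad\deg f_1=p+1 .
\end{equation}
On $\cX$, the function $x$ has degree $\nu=p^{w+j}$, and $y$ has degree $(p+1)\nu/p$. The last term of \eqref{genus} gives $g(\cX)\ge\nu p^6/4$. Hence $2g(\cX)-2\ge\nu p^6/4$, and the Hurwitz formula yields $d\ge4$ and
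$$\deg\pi^*x=\nu\deg\pi\le\frac{4d(d-3)}{p^6},\qquad\deg\pi^*y\le\frac{4(p+1)d(d-3)}{p^7}.$$
Both numbers are less than $(d^2-1)/4$. By Lemma \ref{pencil}, $\pi^*x$ and $\pi^*y$ are restrictions of quotients $\tilde x$ and $\tilde y$ of forms of degrees
$$e_x<\frac{8d}{p^6},\qquad e_y<\frac{8(p+1)d}{p^7}.$$

Substitute $\tilde x,\tilde y$ in \eqref{bottom} and clear denominators. This gives a form which vanishes on $\cH$ and has degree
$$pe_y+(p+1)e_x<\frac{16(p+1)}{p^6}\,d<d .$$
The form is therefore zero, so $\tilde x$ and $\tilde y$ satisfy \eqref{bottom} on the whole plane. Restricting them to a general line, we embed the function field defined by \eqref{bottom} in a rational function field. As it has genus $p(p-1)/2>0$, this contradicts L\"uroth's theorem.

For the last assertion, \eqref{levels} shows that $i_1=1$ when $p\nmid m$, and that $i_w-1=s_w+1-w$ is the number of zero digits of $m$.
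\end{proof}

The hypothesis of Theorem \ref{notcovered} can be met by prescribing only the last six digits of $m$. So Theorem \ref{dense} remains true for these curves, up to the constants.

\begin{theorem}\label{densenotcovered}
Let $q$ be even, and let $x\ge1$ be a real number such that $\ell=\log_2(q/x)\ge13000$. Then there is an $\fqs$-maximal curve, not covered over $\KK$ by any Hermitian curve, whose genus $g$ satisfies
$$x<g<x+\max\left\{65,\frac{27000\,x}{\ell}\right\}.$$
Consequently, for every $\varepsilon>0$ there is $C$ such that, for all even $q$ and all $x$ with $C\le x\le q/C$, the interval $[x,(1+\varepsilon)x]$ contains the genus of such a curve.
\end{theorem}

\begin{proof}
Put $M=\lfloor\ell/6500\rfloor$, so that $M\ge2$ and $M\ge\ell/13000$. Let $j\ge0$ be the least integer with $x\le2^{j+6}M$, and let
$$m=64\lceil x/2^{j+6}\rceil+1 .$$
Then $m$ is odd, it has at least five zero binary digits, and $m\le65M\le\ell/100\le n/100$. The number $g=2^jm$ satisfies $x<g<x+65\cdot2^j$.

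If $j>0$, then $2^j<x/(32M)$, so $65\cdot2^j<27000\,x/\ell$. In all cases $j\le\log_2x=n-\ell\le n-m$. Theorems \ref{digits} and \ref{notcovered} now give the curve. For the last assertion, take $C\ge65/\varepsilon$ with $\log_2C\ge\max\{13000,27000/\varepsilon\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GS} A. Garcia and H. Stichtenoth, Elementary abelian $p$-extensions of algebraic function fields, \emph{Manuscripta Math.} {\bf 72} (1991), 67--79.

\bibitem{GSX} A. Garcia, H. Stichtenoth and C.P. Xing, On subfields of the Hermitian function field, \emph{Compositio Math.} {\bf 120} (2000), 137--170.

\bibitem{GV1} G. van der Geer and M. van der Vlugt, Reed--Muller codes and supersingular curves. I, \emph{Compositio Math.} {\bf 84} (1992), 333--367.

\bibitem{GV2} G. van der Geer and M. van der Vlugt, On the existence of supersingular curves of given genus, \emph{J. Reine Angew. Math.} {\bf 458} (1995), 53--61.

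\bibitem{GK} M. Giulietti and G. Korchm\'aros, A new family of maximal curves over a finite field, \emph{Math. Ann.} {\bf 343} (2009), 229--245.

\bibitem{GQZ} M. Giulietti, L. Quoos and G. Zini, Maximal curves from subcovers of the GK-curve, \emph{J. Pure Appl. Algebra} {\bf 220} (2016), 3372--3383.

\bibitem{GR} S. Greco and G. Raciti, The L\"uroth semigroup of plane algebraic curves, \emph{Pacific J. Math.} {\bf 151} (1991), 43--56.

\bibitem{KT} G. Korchm\'aros and F. Torres, On the genus of a maximal curve, \emph{Math. Ann.} {\bf 323} (2002), 589--608.

\bibitem{L} G. Lachaud, Sommes d'Eisenstein et nombre de points de certaines courbes alg\'ebriques sur les corps finis, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 305} (1987), 729--732.

\bibitem{Laz} R. Lazarsfeld, Lectures on linear series, in \emph{Complex Algebraic Geometry}, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 161--219.

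\bibitem{MW1} L. Ma and Y. Wang, A new family of maximal curves not covered by the Hermitian curve, preprint (2026), arXiv:2609.19546.

\bibitem{MW2} L. Ma and Y. Wang, Maximal curves of large genus or with many automorphisms, preprint (2026), arXiv:2612.22937.

\bibitem{RS} H.-G. R\"uck and H. Stichtenoth, A characterization of Hermitian function fields over finite fields, \emph{J. Reine Angew. Math.} {\bf 457} (1994), 185--188.

\bibitem{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\end{thebibliography}

\end{document}
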